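\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bdry}{\partial}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\begin{document}
\title[Gluing and excision along extremal surfaces]{Gluing and excision for tight contact structures along extremal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a closed surface of genus at least two in an arbitrary compact oriented 3-manifold $M$. We classify the tight contact structures on $M$ whose Euler class is extremal on $\Sigma$ in terms of tight contact structures on $M\setminus\Sigma$. Each is either rigid or flexible, and the set of flexible ones does not depend on the gluing map. This is an analogue of Floer's excision theorem for the contact structures themselves.
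\end{abstract}
\maketitle

This paper solves the gluing problem for tight contact structures along closed surfaces of higher genus with extremal Euler class. Let $M$ be a compact oriented 3-manifold, let $\Sigma$ be a closed, connected, oriented surface of genus $g\geq2$ in its interior, and let $N=M\setminus\Sigma$ be the cut-open manifold. A contact structure $\xi$ is {\em extremal along $\Sigma$} if
$$\langle e(\xi),\Sigma\rangle=2-2g,$$
which is the least value allowed for tight $\xi$ by the Bennequin inequality \cite{El}. If $\xi$ is tight and extremal and $\Sigma$ is convex, the negative region of $\Sigma$ is a union of annuli. We call the multicurve formed by their cores the {\em system} of $\Sigma$.

We single out two sets of isotopy classes of tight contact structures on $N$. The set $\Ri(M,\Sigma)$ consists of those which have the same system on the two copies of $\Sigma$ and contain no essential bypass attached to either copy. Here a bypass is {\em essential} if neither half of its attaching arc is parallel to the dividing set. The set $\Fl(N)$ consists of those which have, at each copy of $\Sigma$, a collar equal to one fixed contact structure $P_a$ on $\Sigma\times[0,1]$. It is constructed in Section~\ref{section:moves} and has a single pair of parallel dividing curves at each end.

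\begin{thm}[Gluing Theorem]\label{gluing}
Gluing the two copies of $\Sigma$ defines a bijection from $\Fl(N)\sqcup\Ri(M,\Sigma)$ to the set of isotopy classes of tight contact structures on $M$ which are extremal along $\Sigma$.
\end{thm}

In particular, all of these contact structures remain tight after gluing, and no two become isotopic. We call the images of $\Fl(N)$ {\em flexible} and the images of $\Ri(M,\Sigma)$ {\em rigid}. The two kinds can be told apart by their dividing sets.

\begin{thm}\label{dichotomy}
Let $\xi$ be tight and extremal along $\Sigma$, and consider the systems induced on $\Sigma$ by contact structures isotopic to $\xi$. If $\xi$ is flexible, every system occurs. If $\xi$ is rigid, the systems which occur are exactly those containing one particular system.
\end{thm}

Since the definition of $\Fl(N)$ turns out not to involve the gluing map, we obtain:

\begin{thm}[Excision]\label{excision}
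Let $M_\phi$ be obtained by cutting $M$ along $\Sigma$ and regluing by any orientation-preserving diffeomorphism $\phi$. There is a canonical bijection between the flexible tight contact structures on $M$ and those on $M_\phi$. It preserves universal tightness.
\end{thm}

Rigid structures are often absent. We show this for high powers of a generic pseudo-Anosov gluing map whenever $N$ contains two suitable annuli, as it does for the closures of sutured manifolds in \cite{KM} (Corollary~\ref{long}). Along such a family, which need not be fibered, the entire set of extremal tight contact structures is constant.

The closest earlier results are due to Honda, Kazez and Mati\'c. In \cite{HKM1}, following the method of Colin \cite{Co97,Co99}, they proved a gluing theorem along extremal surfaces and used it to reprove the Gabai-Eliashberg-Thurston theorem. Their theorem assumes that $M$ is atoroidal, that the contact structure on $N$ is universally tight, and that both copies of $\Sigma$ carry a full marking by bypasses. Troublesome bypasses are removed by passing to finite covers, using hyperbolization and subgroup separability, so the method does not apply to virtually overtwisted structures or distinguish isotopy classes. In \cite{HKM2} they classified the extremal tight contact structures on pseudo-Anosov mapping tori, and on $\Sigma\times[0,1]$ with one pair of nonseparating dividing curves at each end. For general surfaces there is Honda's theorem \cite{H3} (see also \cite{Sh}), which describes tight contact structures by the components of a graph of states; for a closed surface this graph is infinite. Theorem~\ref{gluing} finds a canonical vertex in each tight component. Theorem~\ref{excision} is modeled on the excision theorem of Kronheimer and Mrowka \cite{KM}. Changing a gluing map by Legendrian surgery on curves in $\Sigma$ is a familiar device \cite{BS}, and combined with \cite{W} it gives tightness statements for closed manifolds, but not a bijection. We use neither Floer homology nor \cite{W}.

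Our theorems reduce the classification on $M$ to one on $N$. They do not compute $\Fl(N)$ in general. They also say nothing about other Euler classes, so they leave open the existence of tight contact structures on hyperbolic rational homology spheres.

In Section~\ref{section:moves} we show that every extremal tight contact structure on $\Sigma\times[0,1]$ is built from two moves, which create and delete a curve, and we establish relations among the moves. Simple connectivity of the curve complex then yields a canonical layer between any two oriented curves. (Connectivity of curve complexes was already used in \cite{HKM2}.) In Section~\ref{section:gluing} we prove Theorems~\ref{gluing} and~\ref{dichotomy} by showing that the order in which curves are removed does not matter. A similar induction on the number of dividing curves appears, for spheres, in \cite{Hu}. Section~\ref{section:excision} treats excision and the applications.

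\s\n
The following conventions are in force throughout.
\be
\item Contact structures are positive and co-oriented. If $\bdry M\neq\emptyset$, a convex germ along $\bdry M$ is fixed, and isotopies preserve it. Neither $M$ nor $N$ need be connected.
\item $\Sigma_\pm$ are the positive and negative regions of a convex surface, so that $\langle e(\xi),\Sigma\rangle=\chi(\Sigma_+)-\chi(\Sigma_-)$. The value $2g-2$ is covered by reversing the orientation of $\Sigma$.
\item {\em Curves} are simple, closed and essential. If $c$ is oriented, $\bar c$ is its reverse.
\item A {\em system} $C$ is a nonempty union of $|C|$ disjoint unoriented curves, up to isotopy. Parallel curves are allowed. A {\em region} of $C$ is a component of $\Sigma$ cut along $C$.
\item The copies of $\Sigma$ in $\bdry N$ are the {\em top} and the {\em bottom}. The normal orientation of $\Sigma$ points out of $N$ at the top.
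\ee

\section{Creation and deletion}\label{section:moves}

A {\em layer} from $C$ to $C'$ is an isotopy class of contact structures on $\Sigma\times[0,1]$, tight or not, with convex boundary, whose negative regions at levels $0$ and $1$ are annular neighborhoods of $C$ and $C'$. We write $f'f$ for $f'$ stacked on top of $f$, and $1$ for an $I$-invariant layer.

To stack two layers one must match their boundaries, and the result does not depend on how this is done. Indeed, the characteristic foliations divided by a given multicurve form a contractible space \cite{Gi91}. The multicurves in a given isotopy class, with no contractible components, form a simply connected space, because for $g\geq2$ the group $\operatorname{Diff}_0(\Sigma)$ is contractible \cite{EE} and the stabilizer of the multicurve in it is connected. The same remark applies to attaching layers to $N$ and to gluing $N$ up.

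We use four standard facts; see \cite{Gi00,Gi01,H1,H3}.
\be
\item[(B1)] A tight layer is a product of bypass attachments.
\item[(B2)] Bypasses with disjoint attaching arcs can be attached in either order.
\item[(B3)] Suppose one half of an attaching arc cuts a disk off $\Sigma_+$ or $\Sigma_-$, and the far endpoint of the other half is not on this disk. Then the bypass either produces a contractible dividing curve or is trivial. A trivial bypass gives the layer $1$.
\item[(B4)] An invariant neighborhood of $\Sigma$ is tight if and only if there is no contractible dividing curve.
\ee

It is convenient to record bypasses on a graph $G\subset\Sigma$ whose regular neighborhood is $\Sigma_-$. Let $e$ be an edge, oriented away from a vertex $v$. Let $e'$ be an arc which leaves $v$ in the corner immediately to the left of $e$, has interior disjoint from $G$, and ends on $G-e$. There is an attaching arc which crosses $e$ near $v$, from right to left, and then follows $e'$. The bypass rule of \cite{H1} says that attaching a bypass along it from above replaces $G$ by $(G-e)\cup e'$. (This fixes the meaning of ``left''. With the opposite convention, interchange left and right throughout.) We denote the resulting layer by $[e\to e']$.

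Every bypass has this form, since we can choose $G$ so that the negative half of the attaching arc crosses one short edge. Seen from its top, the same layer is the bypass whose arc crosses $e'$ and follows $e$. Trees attached to the rest of $G$ may be grown or retracted at will, dragging along any arcs which end on them. By (B3):

\s\n
$(*)$ {\em If erasing $e$ leaves $v$ in a component $T$ which is a tree, and $e'$ ends outside $T$, then $[e\to e']=1$.}
\s

The following is a form of bypass rotation \cite{HKM3}.

\begin{lemma}\label{rotation}
Suppose $e'$ and $e''$ are as above, meet only at $v$, and $e'$ lies between $e$ and $e''$. Then $[e\to e'']=[e'\to e''][e\to e']$.
\end{lemma}

\begin{proof}
Subdivide $e$ at a point $v'$ and slide the foot of $e'$ to $v'$. The bypass at $v'$ along $e'$ and the bypass at $v$ along $e''$ now have disjoint attaching arcs. Attaching them in this order gives the right-hand side. In the other order we first get $[e\to e'']$. After that $v'$ is a leaf, and the remaining bypass is trivial by $(*)$.
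\end{proof}

Let $c$ be an oriented curve of a system $C$. A {\em tether} of $c$ is an embedded arc from $c$ to $C-c$ with interior disjoint from $C$. It is a left or a right tether according to the side on which it leaves $c$. Let $v\in c$ be its foot and let $e$ be a short edge of $c$ starting at $v$.

For a left tether $t$, the {\em deletion} $D_c=[e\to t]$ is a layer from $C$ to $C-c$. For a right tether $t$, the {\em creation} $K_c=[t\to e]$, performed on the graph $(C-e)\cup t$, is a layer from $C-c$ to $C$. We call these the {\em moves} on $c$. We say that $D_c$ {\em uses} the left side of $c$ and $K_c$ uses the right side. The rest of the system is omitted from the notation. For distinct $c,d\subset C$, to say that a move on $c$ and a move on $d$ {\em commute} is to assert the corresponding identity among
$$D_cD_d=D_dD_c,\quad K_cK_d=K_dK_c,\quad D_cK_d=K_dD_c,\quad D_dK_c=K_cD_d.$$

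\begin{lemma}\label{basic}
The following hold whenever the necessary tethers exist.
\be
\item $D_c$ and $K_c$ do not depend on the tether.
\item $D_cK_c=1$, and $D_{\bar c}K_c$ is overtwisted.
\item A move on $c$ and a move on $d$ commute if at least one of the two tethers ends on a third curve.
\item Suppose an arc in a region of $C$ joins the left side of $c$ to the right side of $d\neq c$. Then $D_cK_d$ is a single bypass $[e\to e']$, where $e\subset c$ and $e'$ goes around $d$ and returns to $c$ on the left. Every bypass which leaves $c$, returns on the left, and forms an essential new cycle arises in this way. If the region is an annulus, then $D_cK_d=1$.
\item Suppose $c'$ meets $c$ once, crossing from right to left, and is disjoint from $C-c\neq\emptyset$. Let $e'$ leave $c$, follow $c'$, and return to $c$ on the right. Then $[e\to e']=K_{c'}D_c$.
\ee
\end{lemma}

\begin{proof}
(1) Let $t,t'$ be disjoint left tethers. Slide their feet together and name them so that $t$ lies between $e$ and $t'$. By Lemma~\ref{rotation}, $[e\to t']=[t\to t'][e\to t]$, and $[t\to t']=1$ by $(*)$. If $t$ and $t'$ intersect, follow $t$ to its first intersection with $t'$ and then run parallel to $t'$. This tether is disjoint from $t'$ and meets $t$ fewer times than $t'$ does, so induction applies. For right tethers use $[t\to e]=[t'\to e][t\to t']$ in the same way.

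(2) The same surgery makes a right tether $t$ and a left tether $t'$ disjoint, and we give them a common foot. Then $[e\to t'][t\to e]=[t\to t']=1$. For the second claim, perform $D_{\bar c}$ on an edge of $c-e$, using a parallel copy of $t$. Its attaching arc is disjoint from that of $K_c$, so we may attach it first, to the graph $(C-e)\cup t$. It cuts the path $c-e$ in two and adds a tether to the half which already carries $t$. The other half becomes a disk component of $\Sigma_-$, and (B4) applies.

(3) Suppose the tether of $d$ ends on a third curve. Surgery makes the tether of $c$ disjoint from it, so the two bypasses commute by (B2). They are the stated moves in either order. For if the tether of $c$ ends on $d$, then at the stages when $d$ is not a cycle it ends on a tree attached to the third curve, and so is still a tether.

(4) Take two parallel copies $t_d,t_c$ of the arc, with $t_d$ just behind $t_c$ in the direction of $c$, and hence also of $d$. Use them as the tethers of $d$ and $c$. The two attaching arcs are disjoint, so we may attach the bypass for $D_c$ first. At that stage $d$ is a tree attached to $c$. Retracting it, we see that this bypass is $[e\to e']$, where $e'$ runs along $t_c$, around $d$, and back along $t_d$. The positive half of the remaining attaching arc now cuts off the thin rectangle between $t_c$ and $t_d$, so the remaining bypass is trivial by (B3). Conversely, if $e'$ returns on the left, slide its endpoint forward along $c$ until it is just behind $v$. It then has the form described, with $d$ a push-off of the new cycle. In the annulus case the region between $e'$ and $c$ is a disk, and $[e\to e']=1$ by (B3).

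(5) A neighborhood of $c\cup e'$ is a torus with one boundary component. Hence the corner between $e$ and $e'$ can be joined to $C-c$ by an arc $t$ with interior disjoint from $C\cup e'$. It is a left tether of $c$ and a right tether of $c'$. Apply Lemma~\ref{rotation}.
\end{proof}

The identity $D_cK_c=1$ is a version of the observation in \cite{HKM1} that attaching one bypass can have the same effect as removing another.

Suppose now that $|C|\geq2$ but one side of $c$ has no tether. Then that side is a subsurface $W$ of positive genus, bounded by $c$ and containing no other curve of $C$. (In particular, this never happens for nonseparating $c$.) We define the move $X$ on $c$ which uses this side as follows. Choose an oriented nonseparating curve $b\subset W$, let $X^b$ be the corresponding move in the presence of $b$, and put
$$X=D_bX^bK_b.$$

\begin{lemma}\label{auxiliary}
This definition does not depend on $b$. Moreover, every move on a curve of $C$ commutes with $K_b$ and $D_b$, for any curve $b$ disjoint from $C$ which does not separate the region containing it.
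\end{lemma}

\begin{proof}
If the move has a tether, we can choose it disjoint from $b$, and Lemma~\ref{basic}(3) applies. Otherwise let $W$ be as above, and write $X_b=D_bX^bK_b$. Let $b,b'\subset W$ meet once, with $b'$ crossing $b$ from right to left. By Lemma~\ref{basic}(5), $K_{b'}D_b$ is a single bypass, the same one whether or not $c$ is present. We can choose a tether from $c$ to $b$ which misses its attaching arc. Therefore
$$X^{b'}K_{b'}D_b=K_{b'}D_bX^b.$$
Multiplying by $D_{b'}$ on the left, by $K_b$ on the right, or by both, gives
$$X_{b'}D_b=D_bX^b,\qquad X^{b'}K_{b'}=K_{b'}X_b,\qquad X_{b'}=X_b.$$
Any two nonseparating curves in $W$ are joined by a chain in which consecutive curves meet once \cite{FM}, and for any orientations one of two consecutive curves crosses the other from right to left. So $X_b$ is independent of $b$, and the first two identities give commutation for $b\subset W$. If $b$ lies in another region, write $X=D_{b_0}X^{b_0}K_{b_0}$ with $b_0\subset W$. Each factor has a tether, and so commutes with the moves on $b$.
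\end{proof}

Both moves are now defined for every oriented curve of every system with $|C|\geq2$. We say that a move on $c$ and a move on $d$ {\em face each other} if the sides they use cobound a region which is an annulus.

\begin{prop}\label{relations}
Let $c,d$ be distinct oriented curves of $C$.
\be
\item[(R1)] $D_cK_c=1$.
\item[(R2)] $D_{\bar c}K_c$ is overtwisted.
\item[(R3)] If $|C|\geq3$, a move on $c$ and a move on $d$ which do not face each other commute.
\item[(R4)] If $D_c$ and $K_d$ face each other, then $D_cK_d=1$.
\ee
\end{prop}

\begin{proof}
(R4) is part of Lemma~\ref{basic}(4). For the others, enlarge $C$ by one curve $b$ in each region of positive genus, chosen not to separate that region. By Lemma~\ref{auxiliary}, any product of moves on $c$ and $d$ can be computed by creating these curves, performing the moves, and deleting the curves again. So it suffices to work in the enlarged system, where every side of $c$ and $d$ has a tether. This proves (R1) and (R2).

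It also proves (R3), by Lemma~\ref{basic}(3), unless the regions of $C$ used by the two moves are planar and bounded only by $c$ and $d$. Each such region has both $c$ and $d$ on its boundary. Since there is a third curve, these regions cannot account for all four sides of $c$ and $d$. They therefore coincide, and form an annulus or a pair of pants. The annulus is excluded by hypothesis. In the remaining case one of the curves, say $d$, bounds a one-holed torus which contains $c$ and no other curve. Then Lemma~\ref{auxiliary} applies to the system $C-c$, with $b=c$.
\end{proof}

\begin{prop}\label{canonical}
There are layers $F(d,c)$ from $c$ to $d$, one for each pair of oriented curves, such that
$$F(x,d)F(d,c)=F(x,c)$$
for all $c,d,x$, and $F(d,c)=D_cK_d$ whenever $c$ and $d$ are disjoint and not parallel.
\end{prop}

\begin{proof}
Let $\mathcal{C}$ be the curve complex of $\Sigma$. It is simply connected \cite{Ha}, the link of each vertex is connected, and each edge lies in a triangle. Let $\widehat{\mathcal{C}}$ be the complex whose simplices are those of $\mathcal{C}$ with an orientation chosen on each curve. It clearly has the last two properties. It is also simply connected. To see this, fix a preferred orientation of each curve, which embeds $\mathcal{C}$ in $\widehat{\mathcal{C}}$. Any two neighbors of a vertex are joined in its link by a path with preferred interior vertices, so a loop can be pushed into $\mathcal{C}$ one vertex at a time.

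For an edge of $\widehat{\mathcal{C}}$ put $E(d,c)=D_cK_d$. For a triangle $c,d,x$, (R3) and (R1) give
$$E(x,d)E(d,c)=D_dK_xD_cK_d=D_cD_dK_dK_x=E(x,c).$$
It follows that $E(c,d)E(d,c)=E(c,x)E(x,d)E(d,c)=E(c,x)E(x,c)$. Since links are connected, $P_c=E(c,d)E(d,c)$ does not depend on $d$. Taking $d$ adjacent to both $c$ and $x$, we find $E(x,c)P_c=E(x,c)$ and $P_cE(c,x)=E(c,x)$.

Assign to each edge path the product of the $E$'s along it, and to the constant path at $c$ the layer $P_c$. We have shown that this is unchanged by crossing a triangle or by inserting a backtrack. It therefore depends only on the endpoints, and defines $F$.
\end{proof}

We keep the notation $P_c=F(c,c)$. Note that $P_cP_c=P_c$. Also,
\begin{equation}\label{opposite}
P_{\bar c}P_c\ \text{ is overtwisted.}
\end{equation}
Indeed, if $c,x,y$ span a triangle, this layer contains $F(y,\bar c)F(c,x)=D_{\bar c}K_yD_xK_c=D_xD_{\bar c}K_cK_y$, and (R2) applies. From now on we fix an oriented nonseparating curve $a$. The collar in the definition of $\Fl(N)$ is $P_a$.

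\begin{prop}\label{generation}
A tight layer given by a single bypass has one of the forms
$$1,\qquad K_c,\qquad D_c,\qquad K_dD_c,\qquad F(d,c).$$
If the bypass is essential as seen from the bottom, it has one of the last three forms. If it is essential as seen from the top, it has the form $K_c$, $K_dD_c$ or $F(d,c)$. Every tight layer is a product of moves.
\end{prop}

\begin{proof}
Let the bypass be $[e\to e']$, attached to the system $C$.

Suppose first that $e$ lies on a cycle $c$, which we orient by $e$, and take $G=C$. If $e'$ ends on another curve, the layer is $D_c$.

If $e'$ returns on the left, the new cycle is essential by tightness, and the layer is $D_cK_d$ by Lemma~\ref{basic}(4). If the two moves face each other, the bypass is trivial and is inessential from both sides. If they do not, and $|C|\geq2$, the layer is $K_dD_c$ by (R3). If they do not, and $C=c$, choose $x$ disjoint from $c$ and $d$ and parallel to neither. Then (R1) and (R3) give
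$$D_cK_d=D_cK_dD_xK_x=D_xK_dD_cK_x=F(d,c).$$

If $e'$ returns on the right, call the new cycle $d$. For $|C|\geq2$ the layer is $K_dD_c$ by Lemma~\ref{basic}(5). For $C=c$, choose a nonseparating curve $x$ disjoint from $c\cup e'$, with tethers which miss the attaching arc. Insert $D_xK_x=1$ below the bypass and use (B2) to move $D_x$ above it. We again obtain $D_xK_dD_cK_x=F(d,c)$.

Now suppose that erasing $e$ splits off a tree $T$, so that the bypass is inessential from the bottom. If $v\in T$ and $e'$ ends outside $T$, the layer is $1$ by $(*)$. If $v\in T$ and $e'$ ends on $T$, a new cycle $c$ is formed, $e$ is the start of a right tether for it, and the layer is $K_c$. If $v\notin T$ and $e'$ ends outside $T$, then $T$ becomes a disk component of $\Sigma_-$, contrary to tightness.

It remains to consider $v\notin T$ with $e'$ ending on $T$. Let $Q$ be the component of $\Sigma\setminus(G\cup e')$ containing the corner between $e$ and $e'$. If $\bdry Q$ met $G$ outside $T\cup e$, there would be an arc $t\subset Q$ from that corner to such a point. By Lemma~\ref{rotation} the layer would contain $[e\to t]$, which we have just seen is overtwisted. So $Q$ is bounded by one side of the loop formed by $e$, $T$ and $e'$. If $Q$ had positive genus, we could choose a nonseparating $b\subset Q$ tethered to $T$, insert $D_bK_b$ below the bypass, and move $D_b$ above it. An arc $t$ ending on $b$ would then give the same contradiction. Thus $Q$ is a disk, and the layer is $1$ by (B3).

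In the two tree cases which give $1$, the edge $e'$ lies on no cycle of the new graph, so the bypass is inessential from the top. The same is true for $D_c$. Finally, by (B4) and the Euler class, all the dividing sets in a factorization (B1) of a tight layer come from systems. The last assertion follows.
\end{proof}

\section{Gluing along extremal surfaces}\label{section:gluing}

Let $s$ be an isotopy class of contact structures on $N$ with a system at the top and at the bottom. For a layer $f$, we write $fs$ and $sf$ for the results of attaching $f$ to the top and to the bottom. These operations commute with each other. If both systems equal $C$, we call $s$ a {\em state} on $C$, and write $\gl(s)$ for the glued-up contact structure on $M$. Whenever $fs$ and $sf$ are states, $\gl(fs)=\gl(sf)$. We say that they differ by a {\em transfer} of $f$.

Let $s$ be a state on $C$, and let $c$ be an oriented curve of $C$. If $|C|\geq2$, we say that $c$ is {\em free} in $s$ if $s=s'D_c$ or $s=K_cs'$ for some $s'$. By (R1), this means that $s=sK_cD_c$ or $s=K_cD_cs$. In both cases, transferring the move produces the same state on $C-c$, the {\em reduction}
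$$\rho_c(s)=D_csK_c.$$
If $C=c$, we say that $c$ is {\em free} if $s=sP_c$ or $s=P_cs$. Since $P_c=F(c,a)F(a,c)$, in both cases a transfer produces the state
$$\nu_c(s)=F(a,c)\,s\,F(c,a).$$

A {\em core} of $s$ is any state obtained as follows. Perform reductions until no more are possible. If a single curve $c$ remains and it is free for some orientation, apply $\nu_c$. If $\kappa$ is a core of $s$, then $\gl(\kappa)=\gl(s)$. Moreover $s$ embeds in $\kappa$, so a state with a tight core is tight.

The set $\Fl(N)$ consists of the tight states $\kappa$ on $a$ with $\kappa=P_a\kappa P_a$. The other set in Theorem~\ref{gluing} is described by the following lemma.

\begin{lemma}\label{rigid}
A tight state lies in $\Ri(M,\Sigma)$ if and only if it has no free curve.
\end{lemma}

\begin{proof}
By Proposition~\ref{generation}, an essential bypass at either end gives a free curve, since $F(d,c)=P_dF(d,c)P_c$. Conversely, suppose $c$ is free at the bottom. If $|C|\geq2$ and $c$ has a left tether, $D_c$ is itself an essential bypass. Otherwise $s$ begins with a layer $D_cK_b$, where $b$ is a curve which lies in the region to the left of $c$ and does not separate it. This follows from the definition of $D_c$ if $|C|\geq2$, and from $P_c=F(c,b)F(b,c)$ if $C=c$. By Lemma~\ref{basic}(4) this layer is a single bypass, and it is essential because $b$ is neither contractible nor parallel to $c$. At the top, use $K_c$ and $D_bK_c$ in the same way.
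\end{proof}

Thus the tight cores are exactly the elements of $\Fl(N)\sqcup\Ri(M,\Sigma)$, and each of them is a core of itself. The main point is that a tight core is unique.

\begin{lemma}\label{diamond}
Let $s$ be a tight state on $C$, with $|C|\geq3$, and let $c,d$ be free curves which are different components of $C$. Then either $\rho_c(s)=\rho_d(s)$, or else $d$ is free in $\rho_c(s)$, $c$ is free in $\rho_d(s)$, and $\rho_d\rho_c(s)=\rho_c\rho_d(s)$.
\end{lemma}

\begin{proof}
Since $c$ and $d$ cobound at most one annulus, at most one of the four pairs of moves on $c$ and $d$ face each other.

Suppose first that the curves are free at opposite ends, say $s=K_cD_cs=sK_dD_d$. Then $s=K_cuD_d$, where $u=D_csK_d$, and
$$\rho_c(s)=uD_dK_c,\qquad\rho_d(s)=D_dK_cu.$$
If $D_d$ and $K_c$ face each other, both states equal $u$ by (R4). Otherwise $D_dK_c=K_cD_d$, and both reduce to $D_duK_c$.

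Next suppose that $s=s'D_c=s''D_d$. If $D_c$ and $D_d$ faced each other, so would $D_c$ and $K_{\bar d}$. By (R4) we would have
$$s'=sK_{\bar d}=s''D_dK_{\bar d}.$$
This is impossible, since $s'$ is contained in $s$ and the right-hand side is overtwisted by (R2). So $D_c$ and $D_d$ commute. After interchanging $c$ and $d$ if necessary, $K_c$ and $D_d$ commute as well. Then $s'=sK_c=uD_d$, where $u=s''K_c$, and so $s=uD_dD_c=uD_cD_d$. Hence
$$\rho_c(s)=D_cuD_d,\qquad\rho_d(s)=D_duD_c,$$
and these reduce to $D_dD_cu=D_cD_du$.

The case $s=K_cs'=K_ds''$ follows by reversing all products and interchanging $K$ and $D$, which preserves (R1)--(R4).
\end{proof}

\begin{prop}\label{unique}
If one core of a state is tight, then the state has no other core.
\end{prop}

\begin{proof}
We use induction on $|C|$. There is nothing to prove if $s$ has no free curve.

Let $C=c$, and suppose $c$ is free and $\nu_c(s)$ is tight. This state contains $P_csP_c$. If $\bar c$ were also free, it would contain $P_{\bar c}P_c$ or $P_cP_{\bar c}$, contrary to \eqref{opposite}. So $\nu_c(s)$ is the only core.

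Let $|C|\geq2$, and suppose $\rho_c(s)$ has a tight core $\kappa$. Then $s$ and $\rho_c(s)$ are tight. Let $d\neq c$ be another free oriented curve. We cannot have $d=\bar c$, since $\rho_c(s)=D_csK_c$ would then contain $D_{\bar c}K_c$ or $D_cK_{\bar c}$. So $d$ is a different component of $C$. It suffices to show that $\rho_c(s)$ and $\rho_d(s)$ have a common core. For by induction this core is $\kappa$, and by induction again it is the only core of $\rho_d(s)$. If $|C|\geq3$, Lemma~\ref{diamond} provides a common core.

If $C=c\cup d$, choose an oriented curve $x$ disjoint from $c$ and $d$ and parallel to neither, and put $\hat s=K_xsD_x$. This state embeds in $D_x\hat sK_x=s$, so it is tight. Write $r=\rho_c(s)$ and $r'=\rho_d(s)$. By (R3), $c$ and $d$ are free in $\hat s$, and
$$\rho_c(\hat s)=K_xrD_x,\qquad\rho_d(\hat s)=K_xr'D_x.$$
Apply Lemma~\ref{diamond} to $\hat s$. If these two states are equal, then $r=r'$ by (R1). Otherwise $d$ is free in $K_xrD_x$, so this state is unchanged by attaching $K_dD_d$ at one of its ends. Multiply that equation by $D_x$ on the left and $K_x$ on the right. Since $D_xK_dD_dK_x=P_d$, we get $r=rP_d$ or $r=P_dr$. Thus $d$ is free in $r$, and likewise $c$ is free in $r'$. The equation $\rho_d\rho_c(\hat s)=\rho_c\rho_d(\hat s)$ reads
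$$F(x,d)\,r\,F(d,x)=F(x,c)\,r'F(c,x).$$
Multiplying by $F(a,x)$ and $F(x,a)$ gives $\nu_d(r)=\nu_c(r')$, which is a common core.
\end{proof}

\begin{cor}\label{transfer}
Let $s$ be a state with tight core $\kappa$. Remove a collar of the top or the bottom of $N$ with convex boundary, and attach it at the other end. The result is a state with core $\kappa$.
\end{cor}

\begin{proof}
The collar is tight, because $s$ is. By (B4) and the Euler class, its inner boundary carries a system. It is therefore a product of moves, by Proposition~\ref{generation}, and we transfer these one at a time. Two states which differ by the transfer of a move are related by a reduction, in one direction or the other. If $\kappa$ is a core of the reduced state, it is a core of the other by definition. The converse is Proposition~\ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gluing}]
We use Colin's discretization of isotopies \cite{Co97,H3}. Fix an open collar $\Sigma\times(-1,1)\subset M$, and call the graph of a function $\Sigma\to(-1,1)$ a {\em level}. Cutting $M$ along any level gives $N$, by an identification which is canonical up to isotopy. Let $\kappa$ be a tight core. Say that a contact structure $\xi$ on $M$ has {\em type $\kappa$} if cutting along some convex level gives a state with core $\kappa$.

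The same is then true for every convex level. Indeed, convex surfaces are dense \cite{Gi91}, so any two convex levels are disjoint from a third, and Corollary~\ref{transfer} applies to disjoint levels. Next let $\xi_t$ be a path of contact structures. A level which is convex for $\xi_{t_0}$ is convex for nearby $t$, and the cut-open contact structures are isotopic. Hence having type $\kappa$ is invariant under isotopy.

Now $\gl(\kappa)$ has type $\kappa$. If it contained an overtwisted disk, an ambient isotopy shrinking the disk would move it off the collar. We would obtain an overtwisted state with tight core, which is impossible. So $\gl(\kappa)$ is tight, and it is clearly extremal.

If $\kappa'$ is a tight core with $\gl(\kappa')=\gl(\kappa)$, then $\kappa$ is a core of $\kappa'$. Since $\kappa'$ is a core of itself, $\kappa=\kappa'$ by Proposition~\ref{unique}.

Finally, let $\xi$ be tight and extremal. Make $\Sigma$ convex, cut along it, and let $\kappa$ be any core of the resulting state. Then $\gl(\kappa)=\xi$, so $\kappa$ is tight. This proves surjectivity.
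\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
If a system $C$ occurs, with state $s$, then so does $C\cup x$ for any disjoint curve $x$, because $\gl(K_xsD_x)=\gl(s)$. If the core $\kappa$ of $\xi$ is in $\Fl(N)$, every single curve $c$ occurs, with state $F(c,a)\kappa F(a,c)$. Hence every system occurs. If $\kappa\in\Ri(M,\Sigma)$, then $\kappa$ is obtained from every state of $\xi$ by reductions alone. So every system which occurs contains the system of $\kappa$.
\end{proof}

\section{Excision}\label{section:excision}

We first record what Theorem~\ref{dichotomy} says about the middle level of $\Sigma\times[0,1]$. There a state is just a factorization of a layer.

\begin{prop}\label{layers}
Let $f$ be a tight layer. Either $f=f'P_af''$ for some layers $f',f''$, or there is a system which is contained in the middle system of every factorization $f=f_2f_1$. \qed
\end{prop}

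\begin{proof}[Proof of Theorem~\ref{excision}]
For oriented curves $c^+$ on the top and $c^-$ on the bottom of $N$, let $\Fl(N;c^+,c^-)$ be the set of tight $s$ with $s=P_{c^+}sP_{c^-}$. The maps
$$s\mapsto F(d^+,c^+)\,s\,F(c^-,d^-)$$
preserve tightness, since the image of $s$ embeds in $P_{c^+}sP_{c^-}=s$. By Proposition~\ref{canonical} they form a transitive system of bijections among these sets. The layers $F$ are natural under diffeomorphisms of $\Sigma$. So, by Theorem~\ref{gluing}, the flexible structures on $M_\phi$ correspond to $\Fl(N;a,\phi(a))$. This gives the bijection.

It remains to show that $\kappa\in\Fl(N)$ is universally tight if and only if $\gl(\kappa)$ is. The surface $\Sigma$ is incompressible, since compressing it would violate the Bennequin inequality for $\gl(\kappa)$. So the components of $N$ are $\pi_1$-injective, and one implication follows.

Conversely, let $\kappa$ be universally tight. Fundamental groups of compact 3-manifolds are residually finite, by \cite{He} and geometrization, so it suffices to show that every finite cover of $\gl(\kappa)$ is tight. Such a cover is obtained from a tight cover of $\kappa$ by gluing along the components $\widetilde\Sigma$ of the preimage of $\Sigma$. We glue them one at a time.

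Let $s$ be the tight contact structure at the stage just before $\widetilde\Sigma$ is glued, and let $\widetilde P$ be the lift of $P_a$ to $\widetilde\Sigma\times[0,1]$. Then $s=\widetilde Ps=s\widetilde P$, and in particular $\widetilde P$ is tight. If $x$ is not parallel to $a$, the preimages of $a$ and $x$ both occur as systems in $\widetilde P$, and they have no curve in common up to isotopy. By Proposition~\ref{layers}, $\widetilde P=f'P_{\tilde a}f''$ for an oriented curve $\tilde a\subset\widetilde\Sigma$. The state
$$P_{\tilde a}f''sf'P_{\tilde a}$$
embeds in $\widetilde Ps\widetilde P=s$, so it is tight. It has collars $P_{\tilde a}$ at both ends, and it glues up to $\gl(s\widetilde P)=\gl(s)$. By Theorem~\ref{gluing}, $\gl(s)$ is tight.
\end{proof}

\s\n
{\it Remark.} In \cite{KM} one cuts two manifolds $M_1,M_2$ along surfaces of the same genus and reglues them crosswise. Applying Theorem~\ref{gluing} to the two new surfaces in turn shows that $\Fl(N_1)\times\Fl(N_2)$ injects into the set of isotopy classes of tight contact structures on the result.
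\s

As an illustration we treat surface bundles. The pseudo-Anosov case is the main theorem of \cite{HKM2}, and the case of $\Sigma\times S^1$ is contained in \cite{Gi01,H2}.

\begin{cor}\label{bundles}
On the mapping torus of $\phi$, the tight contact structures which are extremal along the fiber consist of one flexible structure, and one rigid structure for each $\phi$-invariant system.
\end{cor}

\begin{proof}
By \cite{HKM2} there is a tight layer between two nonparallel curves, so $P_a$ is tight by Proposition~\ref{layers}. Let $f\in\Fl(\Sigma\times[0,1])$, and apply Theorem~\ref{gluing} to the middle level of $\Sigma\times[0,2]$. The factorizations $fP_a$ and $P_af$ are tight cores with the same gluing, so $f=P_a$.

The layer $1$ has no free curve. If $1=K_cD_c$, then $1=D_{\bar c}K_cD_cK_{\bar c}$ would be overtwisted. If $1=P_c$, then $P_{\bar c}=P_{\bar c}P_c$ would be overtwisted, although it embeds in $P_c=F(c,\bar c)P_{\bar c}F(\bar c,c)$. So for any tight state $f$ with no free curve, the factorizations $f\cdot1$ and $1\cdot f$ are tight cores with the same gluing. Hence $f=1$.
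\end{proof}

Finally we give a condition which excludes rigid structures. Suppose $N$ contains two properly embedded annuli, which may intersect, the $j$th running from a nonseparating curve $\delta_j^-$ on the bottom to a nonseparating curve $\delta_j^+$ on the top. Let $\psi$ be a pseudo-Anosov map with attracting and repelling measured laminations $\lambda^+$ and $\lambda^-$. Let $M_n$ be obtained by gluing the top of $N$ to the bottom by $\psi^n$. We write $i$ for geometric intersection number.

\begin{cor}\label{long}
Suppose that
$$\frac{i(\lambda^+,\delta_1^-)}{i(\lambda^+,\delta_2^-)}\neq\frac{i(\lambda^-,\delta_1^+)}{i(\lambda^-,\delta_2^+)}.$$
Then for all large $n$, gluing is a bijection from $\Fl(N)$ to the set of isotopy classes of all tight contact structures on $M_n$ which are extremal along $\Sigma$.
\end{cor}

\begin{proof}
Suppose there are elements of $\Ri(M_n,\Sigma)$ for infinitely many $n$, with systems $C_n^+$ on the top and $C_n^-=\psi^n(C_n^+)$ on the bottom. Put $\delta_j^\pm$ in minimal position with the dividing sets, make them Legendrian, and make the $j$th annulus convex. If its two ends met the dividing sets in different numbers of points, the Imbalance Principle \cite{H1} would give a bypass along one of them. This bypass would be essential, by minimal position. Hence
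\begin{equation}\label{balance}
i(C_n^-,\delta_j^-)=i(C_n^+,\delta_j^+),\qquad j=1,2.
\end{equation}

Let $\ell$ denote length in a hyperbolic metric on $\Sigma$, and let $k>1$ be the dilatation of $\psi$. We have
$$i(C_n^-,\lambda^+)=k^{-n}i(C_n^+,\lambda^+),\qquad i(C_n^+,\lambda^-)=k^{-n}i(C_n^-,\lambda^-).$$
Pass to a subsequence along which $C_n^\pm/\ell(C_n^\pm)$ converge to measured laminations, and along which, say, $\ell(C_n^-)\geq\ell(C_n^+)$. The other case is symmetric. The limit of $C_n^-/\ell(C_n^-)$ has zero intersection with $\lambda^+$, so it is a positive multiple of $\lambda^+$ \cite{FLP}. In particular $i(C_n^-,\delta_1^-)/\ell(C_n^-)$ has a positive limit, and \eqref{balance} shows that $\ell(C_n^-)/\ell(C_n^+)$ is bounded. Therefore the limit of $C_n^+/\ell(C_n^+)$ has zero intersection with $\lambda^-$, and is a positive multiple of it. Dividing the two equations \eqref{balance} and passing to the limit contradicts the hypothesis. So $\Ri(M_n,\Sigma)$ is empty for large $n$, and Theorems~\ref{gluing} and~\ref{excision} finish the proof.
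\end{proof}

\begin{thebibliography}{HKM3}

\bibitem[BS]{BS} J. Baldwin and S. Sivek, {\it A contact invariant in sutured monopole homology}, Forum Math. Sigma {\bf 4} (2016).

\bibitem[Co97]{Co97} V. Colin, {\it Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris {\bf 324} (1997).

\bibitem[Co99]{Co99} V. Colin, {\it Recollement de vari\'et\'es de contact tendues}, Bull. Soc. Math. France {\bf 127} (1999).

\bibitem[EE]{EE} C. Earle and J. Eells, {\it A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. {\bf 3} (1969).

\bibitem[El]{El} Y. Eliashberg, {\it Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier {\bf 42} (1992).

\bibitem[FM]{FM} B. Farb and D. Margalit, {\it A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, {\it Travaux de Thurston sur les surfaces}, Ast\'erisque {\bf 66--67} (1979).

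\bibitem[Gi91]{Gi91} E. Giroux, {\it Convexit\'e en topologie de contact}, Comment. Math. Helv. {\bf 66} (1991).

\bibitem[Gi00]{Gi00} E. Giroux, {\it Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. {\bf 141} (2000).

\bibitem[Gi01]{Gi01} E. Giroux, {\it Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. {\bf 76} (2001).

\bibitem[Ha]{Ha} J. Harer, {\it The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. {\bf 84} (1986).

\bibitem[He]{He} J. Hempel, {\it Residual finiteness for 3-manifolds}, Ann. of Math. Stud. {\bf 111} (1987).

\bibitem[H1]{H1} K. Honda, {\it On the classification of tight contact structures I}, Geom. Topol. {\bf 4} (2000).

\bibitem[H2]{H2} K. Honda, {\it On the classification of tight contact structures II}, J. Differential Geom. {\bf 55} (2000).

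\bibitem[H3]{H3} K. Honda, {\it Gluing tight contact structures}, Duke Math. J. {\bf 115} (2002).

\bibitem[HKM1]{HKM1} K. Honda, W. Kazez and G. Mati\'c, {\it On the Gabai-Eliashberg-Thurston theorem}, arXiv:math/0111123.

\bibitem[HKM2]{HKM2} K. Honda, W. Kazez and G. Mati\'c, {\it Tight contact structures on fibered hyperbolic 3-manifolds}, arXiv:math/0110104.

\bibitem[HKM3]{HKM3} K. Honda, W. Kazez and G. Mati\'c, {\it Pinwheels and bypasses}, Algebr. Geom. Topol. {\bf 5} (2005).

\bibitem[Hu]{Hu} Y. Huang, {\it A proof of the classification theorem of overtwisted contact structures via convex surface theory}, arXiv:1102.5398.

\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, {\it Knots, sutures, and excision}, J. Differential Geom. {\bf 84} (2010).

\bibitem[Sh]{Sh} T. Shah, {\it Partial gluing in contact category}, arXiv:2612.41674.

\bibitem[W]{W} A. Wand, {\it Tightness is preserved by Legendrian surgery}, Ann. of Math. {\bf 182} (2015).

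\end{thebibliography}

\end{document}
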